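# The Bourgain–Rosenthal–Schechtman spaces are primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite-dimensional Bourgain–Rosenthal–Schechtman space $R_\alpha^p$, $1<p<\infty$, has the primary factorization property and is primary. The first assertion answers a question of Konstantos and Motakis. It remains true when $L_p$ is replaced by any separable rearrangement-invariant space with non-trivial Boyd indices. The second shows that $L_p$, $p\ne2$, has uncountably many pairwise non-isomorphic primary complemented subspaces.

## 1. Introduction

All spaces are real, and all operators are bounded and linear. An operator $T$ on $X$ *factors the identity* if $I=ATB$ for some operators $A,B$ on $X$. The space $X$ has the *primary factorization property* (PFP) if, for every $T$, either $T$ or $I-T$ factors the identity. It is *primary* if $X=Z_1\oplus Z_2$ implies $Z_1\simeq X$ or $Z_2\simeq X$.

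Bourgain, Rosenthal and Schechtman [BRS] constructed complemented subspaces $R_\alpha^p$ of $L_p$, $\alpha<\omega_1$. For $p\neq2$ they fall into uncountably many isomorphism classes. Alspach [A] showed that the infinite-dimensional classes are indexed by the limit ordinals. The first, $R_\omega^p$, is isomorphic to Rosenthal's space $X_p$ [R].

### Previous results

* Johnson and Odell [JO] proved that $X_p$ is primary.
* Konstantos and Motakis [KM1] proved that $R_\omega^p$ has the PFP and that its operators with large diagonal factor the identity. Konstantos and Speckhofer [KS] extended this, still for $\alpha=\omega$, to rearrangement-invariant (r.i.) and Hardy spaces.
* For every limit $\alpha$, Konstantos and Motakis [KM2] reduced an arbitrary operator to one that is scalar on each block of a finite-dimensional decomposition. They deduced factorization through operators with large diagonal. They left open whether even a cofinal subfamily of the $R_\alpha^p$ has the PFP.

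The analogous spaces $R_\alpha^E$ in an r.i. space $E$ are studied in [KMS].

### New results

**Theorem 1.** *Let $1<p<\infty$ and $\omega\le\alpha<\omega_1$. Then $R_\alpha^p$ has the primary factorization property and is primary. Consequently, for $p\ne2$, $L_p$ has uncountably many pairwise non-isomorphic primary complemented subspaces.*

For $p\ne 2$, both assertions about $R_\alpha^p$ are new for every isomorphism class after the first, that is, for $\alpha\ge\omega\cdot2$. They follow from two independent theorems.

In the first, $E$ is a separable r.i. space on $[0,1]$ with Boyd indices $1<p_E\le q_E<\infty$, for instance $E=L_p$. The space $R_\alpha^E$ is built on a forest. For a leaf $t$ of that forest, $\tau_t(T)$ denotes the average of the diagonal entries of $T$ at the Haar functions belonging to $t$; see Section 2.

**Theorem 2 (reduction to a scalar).** *There is a constant $C_E$ with the following property. Let $\alpha<\omega_1$ be a limit ordinal, $T$ an operator on $R_\alpha^E$, and $\epsilon>0$. Then there are operators $A,B$ on $R_\alpha^E$ and a scalar $\lambda$ in the closure of $\{\tau_t(T):t\text{ a leaf}\}$ such that*
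$$AB=I,\qquad \|A\|\|B\|\le C_E,\qquad \|ATB-\lambda I\|<\epsilon .$$

**Corollary 3.** *Let $\omega\le\alpha<\omega_1$.*

1. *$R_\alpha^E$ has the PFP. For limit $\alpha$, the factorization constant is at most $4C_E$.*
2. *The operators that do not factor the identity form the unique maximal ideal of $\mathcal B(R_\alpha^E)$.*
3. *An operator factors the identity as soon as its diagonal entries at the Haar functions belonging to leaves are bounded away from zero.*

Part 3 strengthens the large-diagonal theorems for $R_\alpha^p$ in [KM1, KM2], which assume that all diagonal entries are large.

The PFP gives only a complemented copy of $X$ inside one summand. The usual passage to primariness uses $X\simeq\ell_p(X)$, which already fails for $X_p$. The second theorem replaces it.

**Theorem 4 (absorption).** *Let $1<p<\infty$ and $\omega\le\alpha<\omega_1$. Then $R_\alpha^p\oplus Z\simeq R_\alpha^p$ for every complemented subspace $Z$ of $R_\alpha^p$.*

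### Methods

For Theorem 2 we do not require $B$ to preserve distributions, as [KM1, KM2] do. We first move the whole space into the part carried by the leaves. On that part, a transfinite induction works for finitely many operators at once. Its finite-dimensional step uses random signs and random partitions, ideas from [L, LMMS] that are also used in [KM1].

Theorem 4 follows the strategy of Johnson and Odell, which rests on [JJ]: make the projection bounded in a Hilbertian norm, and then use $(p,2)$-sums [R, JO, A]. The new point is that the Hilbertian norm can be chosen so that the resulting $(p,2)$-sum is complemented in the same space $R_\alpha^p$ (Lemma 13).

## 2. Preliminaries

Define countable partially ordered sets $\mathcal T_\alpha$ recursively:

* $\mathcal T_0=\emptyset$;
* $\mathcal T_{\alpha+1}$ is $\mathcal T_\alpha$ with a new least element;
* for limit $\alpha$, $\mathcal T_\alpha$ is the disjoint union of mutually incomparable *components* $\mathcal T_\xi$, $1\le\xi<\alpha$.

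All chains are finite, and the predecessors of a node form a chain. A *leaf* is a maximal element. If $1\le\xi\le\zeta$, then $\mathcal T_\zeta$ contains a copy of $\mathcal T_\xi$ whose leaves are leaves of $\mathcal T_\zeta$.

Give $\Omega_\alpha=\{-1,1\}^{\mathcal T_\alpha}$ the uniform product measure $\mathbb P$, and write $\langle f,g\rangle=\int fg$. Let $r_t$ be the coordinate functions and $w_\gamma=\prod_{t\in\gamma}r_t$ the Walsh functions. A *polynomial* is a function of finitely many coordinates. The $E$-norm of a function on $\Omega_\alpha$ is computed from its distribution, and we normalize $\|1\|_E=1$. Put
$$R_\alpha^E=\overline{\operatorname{span}}\{w_\gamma:\gamma\subset\mathcal T_\alpha\text{ a possibly empty chain}\},\qquad R^p_\alpha=R_\alpha^{L_p}.$$

Let $F_n$ be the space of all functions on $\{-1,1\}^n$. Then $R^E_{\alpha+n}=F_n\otimes R^E_\alpha$. At a limit ordinal, $R_\alpha^E$ is the closed span of independent copies of the earlier spaces. These are the disjoint and independent sums that define the spaces in [BRS].

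For $u=(t,\sigma)$ with $\sigma\in\{-1,1\}^{\{s:s<t\}}$, put
$$\Delta_u=\{r_s=\sigma_s\text{ for all }s<t\},\qquad h_u=r_t1_{\Delta_u}.$$
These are the *Haar functions belonging to $t$*. They form an orthogonal basis of
$$H_t=\operatorname{span}\{w_\gamma:\gamma\text{ a chain},\ \max\gamma=t\}.$$

List the $h_u$ so that those belonging to $s$ precede those belonging to $t$ whenever $s<t$. This is a martingale difference sequence. Indeed, flipping $r_t$ on $\Delta_u$ preserves the measure and all earlier terms, and changes the sign of $h_u$.

The *diagonal entries* of $T$ are $d_u(T)=\langle h_u,Th_u\rangle/\mathbb P(\Delta_u)$. Their average $\tau_t(T)$ over the $u$ belonging to $t$ is the normalized trace of the compression of $T$ to $H_t$. It therefore also equals the average of $\langle w,Tw\rangle$ over the Walsh functions $w\in H_t$.

We use the following known facts.

**(F1)** For $1<p<\infty$, the orthogonal projection $Q$ onto $R_\alpha^p$ is bounded on $L_p(\Omega_\alpha)$, with a bound depending only on $p$ ([BRS, Section 3]; see [KM1, Theorem 4.6]).

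**(F2)** (Burkholder [B].) Martingale difference sequences are unconditional in $L_p$, $1<p<\infty$. Thus, for $x=\sum a_uh_u$,
$$\|x\|_p\approx\|\mathbb S(x)\|_p,\qquad \mathbb S(x)=\Big(\sum a_u^21_{\Delta_u}\Big)^{1/2}.$$
The constants depend only on $p$.

**(F3)** (Rosenthal [R].) For $p>2$ and independent mean-zero $x_i$, with constants depending only on $p$,
$$\Big\|\sum x_i\Big\|_p\approx\max\Big\{\Big(\sum\|x_i\|_p^p\Big)^{1/p},\Big(\sum\|x_i\|_2^2\Big)^{1/2}\Big\}.$$

**(F4)** ([LT, Sections 2.a, 2.b].) We have $\|f\|_1\le\|f\|_E\le\|f\|_\infty$. The dual of $E$ is its associate space $E'\subset L_1$. Conditional expectations are contractive on $E$ and $E'$. Also $\|1_\Delta\|_E\|1_\Delta\|_{E'}=\mathbb P(\Delta)$, and $\|1_\Delta\|_E\to0$ as $\mathbb P(\Delta)\to0$.

By Boyd's theorem, an operator of norm at most $c_p$ on each $L_p$, $1<p<\infty$, is bounded on $E$, with a bound depending only on $E$ and $(c_p)$. In particular $\|Q\|_{E\to E}\le K_E$, with $K_E\ge1$ independent of $\alpha$.

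## 3. Reduction to a scalar

In this section $\|\cdot\|=\|\cdot\|_E$ and $R_\alpha=R_\alpha^E$.

### 3.1. The leaf space

For $\alpha\ge1$, let $\mathcal Y_\alpha$ be the linear span of the spaces $H_t$ with $t$ a leaf, and let $Y_\alpha$ be its closure. Flipping all leaf coordinates is an isometry $\Phi$, and it acts as $-I$ on $Y_\alpha$. Hence every element of $Y_\alpha$ has a symmetric distribution. The orthogonal projection onto $Y_\alpha$ is $Q^Y=\frac12(I-\Phi)Q$, and $\|Q^Y\|\le K_E$.

The space $Y_1$ is one-dimensional, and $Y_{\beta+n}=F_n\otimes Y_\beta$ for $\beta\ge1$. For limit $\alpha$, $Y_\alpha$ is the closed span of the independent spaces $Y_\xi$, $1\le\xi<\alpha$. The projections onto these components are conditional expectations.

**Lemma 5.** *For $\alpha\ge\omega$ there are operators $U:R_\alpha\to Y_\alpha$ and $V:Y_\alpha\to R_\alpha$ with $VU=I$, whose norms are bounded in terms of $E$ only.*

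*Proof.* Deleting the leaf of $\mathcal T_n$, $1\le n<\omega$, gives $\mathcal T_{n-1}$. By induction, for $\alpha\ge\omega$ there is an order isomorphism $\iota$ of $\mathcal T_\alpha$ onto its set of non-leaves. Choose a leaf $\ell(t)>\iota(t)$ for each $t$, and an arbitrary leaf $\ell_0$. Define
$$U1=r_{\ell_0},\qquad Uw_\gamma=r_{\ell(\max\gamma)}\,w_{\iota(\gamma)}.$$
This map sends distinct Walsh functions to distinct Walsh functions in $Y_\alpha$.

Fix the values of all leaf coordinates. Then $Ux$ is, up to relabelling coordinates, obtained from $x$ by changing the signs of some Haar coefficients and possibly of the constant term. By (F1), (F2) and Fubini's theorem, $UQ$ is bounded on every $L_p$, uniformly in $\alpha$. So is its adjoint. By (F4), both are uniformly bounded on $E$. The adjoint sends $Uw_\gamma$ to $w_\gamma$ and all other Walsh functions to zero. Let $V$ be its restriction to $Y_\alpha$. ∎

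Call a linear map $J:\mathcal Y_\xi\to\mathcal Y_\zeta$ *admissible* if

* $Jy$ has the same distribution as $y$ for every $y$, and
* $J(H_t)\subset H_{j(t)}$ for some injection $j$ from leaves to leaves.

Compositions of admissible maps are admissible. Relabelling coordinates gives an admissible map $\mathcal Y_\xi\to\mathcal Y_\zeta$ whenever $\xi\le\zeta$.

An admissible $J$ extends to an isometry $Y_\xi\to Y_\zeta$. It preserves inner products and has a formal adjoint $J^*:\mathcal Y_\zeta\to\mathcal Y_\xi$. For a polynomial $f$ and $y\in\mathcal Y_\zeta$, self-adjointness of $Q^Y$ gives
$$|\langle f,J^*y\rangle|=|\langle JQ^Yf,y\rangle|\le\|Q^Yf\|_{E'}\|y\|\le K_E\|f\|_{E'}\|y\|.$$
Thus $J^*$ extends to $Y_\zeta$, and
$$J^*J=I,\qquad\|J^*\|\le K_E. \tag{1}$$

### 3.2. Leaf-diagonal operators

An operator on $Y_\alpha$ is *leaf-diagonal* if it maps $H_t$ into itself for each leaf $t$. For a tuple $\mathbf T=(T^1,\dots,T^m)$, let $\Lambda(\mathbf T)\subset\mathbb R^m$ be the closure of $\{(\tau_t(T^i))_{i\le m}:t\text{ a leaf}\}$. This set is compact.

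**Proposition 6.** *Let $\beta$ be $1$ or a countable limit ordinal. For every finite tuple $\mathbf T$ of leaf-diagonal operators on $Y_\beta$ and every $\epsilon>0$, there are an admissible $J:Y_\beta\to Y_\beta$ and $\lambda\in\Lambda(\mathbf T)$ such that $\|J^*T^iJ-\lambda_iI\|<\epsilon$ for all $i$.*

The induction uses the following step.

**Lemma 7.** *Suppose Proposition 6 holds for $\beta$. Fix $n\ge0$, $m\ge1$ and $\Gamma,\epsilon>0$. Then the following holds for all sufficiently large $N$. For every $m$-tuple $\mathbf T$ of leaf-diagonal operators of norm at most $\Gamma$ on $Y_{\beta+N}$, there are an admissible $\widetilde J:Y_{\beta+n}\to Y_{\beta+N}$ and $\lambda\in\Lambda(\mathbf T)$ with $\|\widetilde J^*T^i\widetilde J-\lambda_iI\|<\epsilon$ for all $i$.*

*Proof.* An operator $S$ on $F_k\otimes Y_\beta$ has entries $S_{ab}\in\mathcal B(Y_\beta)$, for $a,b\in\{-1,1\}^k$, given by $S_{ab}y=2^{-k}\big(S(1_b\otimes y)\big)(a,\cdot)$. Equivalently,
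$$\langle x,S_{ab}y\rangle=\langle1_a\otimes x,S(1_b\otimes y)\rangle .$$
The identity has entries $2^{-k}\delta_{ab}I$. Since $\|1_a\otimes y\|\le\|y\|\le2^k\|1_a\otimes y\|$, we have
$$\|S\|\le16^k\max_{a,b}\|S_{ab}\|. \tag{2}$$

*Step 1: scalar entries.* Let $N\ge n$. Apply Proposition 6 to the finitely many leaf-diagonal operators $T^i_{ab}$. We obtain an admissible $J$ on $Y_\beta$ and scalars $\mu^i_{ab}$ with
$$\|J^*T^i_{ab}J-\mu^i_{ab}I\|<8^{-N}. \tag{3}$$
The array $(\mu^i_{ab})$ is a limit of arrays $(\tau_t(T^i_{ab}))$. Put $\lambda_i=\sum_a\mu^i_{aa}$. Since $\tau_t(T^i)=\sum_a\tau_t(T^i_{aa})$, we have $\lambda\in\Lambda(\mathbf T)$.

Let $\varphi_N$ be the norm of the indicator of a set of measure $2^{-N}$. Then $2^{-N}\le\varphi_N\to0$. For a Walsh function $w\in Y_\beta$, (F4) gives
$$|\langle w,T^i_{ab}w\rangle|\le\Gamma2^{-N},\qquad\sum_a|\langle w,T^i_{ab}w\rangle|\le\|T^i(1_b\otimes w)\|_1\le\Gamma\varphi_N .$$
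These bounds pass to averages and limits. Hence
$$|\mu^i_{ab}|\le\Gamma2^{-N},\qquad\sum_{a,b}|\mu^i_{ab}|^2\le\Gamma^2\varphi_N. \tag{4}$$

*Step 2: a random signed partition.* Write $a=(a',a'')\in\{-1,1\}^n\times\{-1,1\}^{N-n}$. Choose signs $\theta_a$ and points $\pi(a'')\in\{-1,1\}^n$, all independently and uniformly. Put $\psi(a)=a'\pi(a'')$, the coordinatewise product. Every fibre of $\psi$ has $2^{N-n}$ points. For $c,d\in\{-1,1\}^n$ define
$$f_c(a)=\theta_a1_{\{\psi(a)=c\}},\qquad Z^i_{cd}=\sum_{a,b}f_c(a)f_d(b)\mu^i_{ab}-2^{-n}\delta_{cd}\lambda_i .$$

Conditionally on $\pi$, the sum of the terms with $a\ne b$ has mean zero and second moment at most $2\sum_{a,b}|\mu^i_{ab}|^2$. The terms with $a=b$ vanish unless $c=d$. In that case their sum is $\sum_{\psi(a)=c}\mu^i_{aa}$. This has mean $2^{-n}\lambda_i$ and is a sum of $2^{N-n}$ independent variables, each bounded by $\Gamma2^{-N}$. By (4),
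$$\mathbb E|Z^i_{cd}|^2\le2\Gamma^2\varphi_N+\Gamma^22^{-N}\le3\Gamma^2\varphi_N .$$
Fix an outcome with $\sum_{i,c,d}|Z^i_{cd}|^2\le3m4^n\Gamma^2\varphi_N$.

*Step 3: the embedding.* Define
$$\widetilde J\Big(\sum_c1_c\otimes y_c\Big)=\sum_cf_c\otimes Jy_c=\sum_a1_a\otimes\theta_aJy_{\psi(a)} .$$
By symmetry, $\theta_aJy_c$ has the distribution of $y_c$. Since $\psi$ preserves measure, $\widetilde J$ preserves distributions. It maps $F_n\otimes H_t$ into $F_N\otimes H_{j(t)}$, so it is admissible.

The $(c,d)$ entry of $\widetilde J^*T^i\widetilde J$ is $\sum_{a,b}f_c(a)f_d(b)J^*T^i_{ab}J$. By (2) and (3),
$$\|\widetilde J^*T^i\widetilde J-\lambda_iI\|\le16^n\big((3m4^n\Gamma^2\varphi_N)^{1/2}+2^{-N}\big).$$
The right side tends to zero as $N\to\infty$. ∎

*Proof of Proposition 6.* The case $\beta=1$ is trivial. Let $\beta$ be a limit ordinal, and assume the proposition for all smaller limit ordinals.

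Enumerate $[1,\beta)$ as $\xi_1,\xi_2,\dots$. Write $\max_{l\le k}\xi_l=\beta_k+n_k$, where $\beta_k$ is $1$ or a limit ordinal and $n_k<\omega$. Each $T^i$ leaves every component of $Y_\beta$ invariant. Apply Lemma 7 to the restrictions to components $Y_{\zeta_k}$, where $\zeta_k=\beta_k+N_k<\beta$ and the $N_k$ increase sufficiently fast. The $\zeta_k$ are distinct. We obtain admissible maps $J_k:Y_{\beta_k+n_k}\to Y_{\zeta_k}$ and $\lambda^k\in\Lambda(\mathbf T)$ with
$$\|J_k^*T^iJ_k-\lambda^k_iI\|<1/k .$$

By compactness there are $\lambda\in\Lambda(\mathbf T)$ and $k_1<k_2<\cdots$ such that
$$\|J_{k_l}^*T^iJ_{k_l}-\lambda_iI\|<2^{-l}\epsilon/K_E\qquad\text{for all }i,l .$$
Since $k_l\ge l$, we have $\xi_l\le\beta_{k_l}+n_{k_l}$. Precompose $J_{k_l}$ with an admissible map defined on $Y_{\xi_l}$. By (1), the resulting map $L_l:Y_{\xi_l}\to Y_{\zeta_{k_l}}$ satisfies $\|L_l^*T^iL_l-\lambda_iI\|<2^{-l}\epsilon$.

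Let $J$ act as $L_l$ on the component $Y_{\xi_l}$. The domains of the $L_l$ are independent, and their ranges lie in distinct components. So $J$ is admissible. On $Y_{\xi_l}$, the operator $J^*T^iJ$ equals $L_l^*T^iL_l$. The component projections are contractive, so summing the errors gives $\|J^*T^iJ-\lambda_iI\|<\epsilon$. ∎

### 3.3. Removing the off-diagonal part

Let $P_t$ be the orthogonal projection onto $H_t$.

**Lemma 8.** *Let $\alpha\ge\omega$, and let $S$ be an operator on $Y_\alpha$ with $P_tSP_t=0$ for every leaf $t$. For each $\epsilon>0$ there is an admissible $G:Y_\alpha\to Y_\alpha$ with $\|G^*SG\|<\epsilon$.*

*Proof.* Define the *twigs* of $\mathcal T_\alpha$, $\alpha\ge\omega$, recursively. The twigs of $\mathcal T_{\alpha+1}$ are those of $\mathcal T_\alpha$. For limit $\alpha$, they are the twigs of the infinite components together with the finite components $\mathcal T_1,\mathcal T_2,\dots$. These finite components are called *siblings* of one another.

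Each leaf is the top of exactly one twig. No node of a twig has a successor outside that twig. Every twig has arbitrarily long siblings, and siblings have the same predecessors outside themselves.

We construct an injection $\phi:\mathcal T_\alpha\to\mathcal T_\alpha$ that fixes all nodes outside the twigs. It maps each twig into a sibling, preserving order and sending top to top, and it sends different twigs into different twigs. Any such $\phi$ maps chains to chains and leaves to leaves. Therefore $Gw_\gamma=w_{\phi(\gamma)}$ is admissible.

Enumerate the leaves as $t_1,t_2,\dots$, and let $W_k$ be the finite set of Walsh functions in $H_{t_k}$. The values of $G$ on $W_k$ depend only on the choice of $\phi$ on the twig of $t_k$. Suppose the first $k-1$ choices have been made. As the target of the $k$-th twig runs through longer and longer siblings, each $Gw'$ with $w'\in W_k$ runs through distinct Walsh functions. Such a sequence is weakly null, because $E^*\subset L_1$. We may therefore choose an unused sibling for which
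$$\sum_{l<k}\ \sum_{w\in W_l,\ w'\in W_k}\big(|\langle Gw,SGw'\rangle|+|\langle Gw',SGw\rangle|\big)<2^{-k}\epsilon .$$

By hypothesis, $\langle Gw,SGw'\rangle=0$ when $w$ and $w'$ lie in the same $W_k$. So the Walsh matrix entries of $G^*SG$ have absolute sum less than $\epsilon$. Each operator $y\mapsto\langle w',y\rangle w$ has norm at most one, and the lemma follows. ∎

### 3.4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Let $T_0=Q^YT|_{Y_\alpha}$, and define $Dy=\sum_tP_tT_0P_ty$ on $\mathcal Y_\alpha$, the sum being over leaves.

We check that $D$ is bounded. Let $y\in\sum_{t\in L}H_t$, where $L$ is a finite set of leaves. On $Y_\alpha$, the projection $P_L=\sum_{t\in L}P_t$ is the conditional expectation that integrates out the other leaves. For $\theta\in\{-1,1\}^L$, let $\Phi_\theta$ be the isometry that replaces $r_t$ by $\theta_tr_t$ for $t\in L$. Then $Dy$ is the average of $\Phi_\theta P_LT_0\Phi_\theta y$ over $\theta$. Hence $D$ extends to a leaf-diagonal operator on $Y_\alpha$. Clearly $\tau_t(D)=\tau_t(T)$ for all leaves $t$.

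Fix $\eta>0$. Proposition 6 gives an admissible $J$ and a scalar $\lambda$ in the closure of $\{\tau_t(T):t\text{ a leaf}\}$ with $\|J^*DJ-\lambda I\|<\eta$. Because $J(H_t)\subset H_{j(t)}$, Lemma 8 applies to $S=J^*(T_0-D)J$. Choose an admissible $G$ with $\|G^*SG\|<\eta$. By (1),
$$\|(JG)^*T_0JG-\lambda I\|<(K_E+1)\eta .$$

With $U,V$ from Lemma 5, put $B=JGU$ and $A=V(JG)^*Q^Y$. Then $AB=I$, and
$$\|A\|\|B\|\le K_E^2\|U\|\|V\|,\qquad\|ATB-\lambda I\|\le\|U\|\|V\|(K_E+1)\eta .$$
Taking $\eta$ small completes the proof. ∎

*Proof of Corollary 3.* First let $\alpha$ be a limit ordinal. Apply Theorem 2 with $\epsilon=1/4$. Since $AB=I$, we also have $\|A(I-T)B-(1-\lambda)I\|<1/4$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$. So one of $ATB$ and $A(I-T)B$ has an inverse of norm at most $4$. This proves part 1.

For part 3, let $D_0h_u=h_u/d_u(T)$ when $u$ belongs to a leaf. Let $D_0$ vanish on the other Haar functions and on constants. This operator is bounded by (F1), (F2) and (F4). We have $\tau_t(TD_0)=1$ for every leaf, so Theorem 2 makes $ATD_0B$ invertible.

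Now consider $\alpha+n$, with $\alpha$ a limit ordinal. Choose two injections of $[1,\alpha)$ into itself, with disjoint ranges, that send each $\xi$ to an ordinal at least $\xi$. They induce admissible maps $J_1,J_2$ on $Y_\alpha$ with $J_i^*J_k=\delta_{ik}I$. Thus $Y_\alpha\oplus Y_\alpha$ embeds complementably in $Y_\alpha$. The space $R_{\alpha+n}$ is isomorphic to a direct sum of $2^n$ copies of $R_\alpha$. By Lemma 5, it therefore embeds complementably in $R_\alpha$.

Given $T$ on $F_n\otimes R_\alpha$, fix $a\in\{-1,1\}^n$ and define the compression $T'x=(T(1_a\otimes x))(a,\cdot)$ on $R_\alpha$. Then $(I-T)'=I-T'$, and the diagonal entries of $T'$ at leaves are among those of $T$. By the preceding paragraph, if $T'$ factors the identity, so does $T$. Parts 1 and 3 follow for $\alpha+n$.

Part 2 is a standard consequence of the PFP (cf. [DJ]). If $I=A(S+T)B$, then $ASB$ or $I-ASB=ATB$ factors the identity, and hence so does $S$ or $T$. So the operators that do not factor the identity are closed under addition. They form an ideal, which contains every proper ideal. ∎

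## 4. Absorption

Fix $p>2$ and a countable limit ordinal $\alpha$. Write $R_\xi=R_\xi^p$, let $R_\xi^0$ be its mean-zero part, and put $X=R_\alpha^0$. Set
$$\nu=\frac p{p-2},\qquad\kappa=\frac12-\frac1p=\frac1{2\nu}.$$
Thus $\nu$ is conjugate to $p/2$. Constants implicit in $\lesssim$ depend only on $p$.

### 4.1. A weight adapted to an operator

Define the maximal function
$$Mf=\sup_u\frac{1_{\Delta_u}}{\mathbb P(\Delta_u)}\int_{\Delta_u}|f| .$$
The next proof expresses tree expectations through ordinary filtrations, as in [BRS].

**Lemma 9.** *$\|Mf\|_\nu\le(p/2)^2\|f\|_\nu$.*

*Proof.* We have $Mf=\sup_t\mathbb E_t|f|$, where $\mathbb E_t$ conditions on $\{r_s:s<t\}$. By monotone convergence, we may restrict $t$ to a finite set that is closed under taking predecessors.

Order the roots of this finite forest, and the children of each node, arbitrarily. List the forest depth first, with each node before its descendants. Make a second list in the same way after reversing all the chosen orders. Then $s<t$ if and only if $s$ precedes $t$ in both lists.

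Let $\mathbb E_t^i$ condition on the coordinates preceding $t$ in list $i$, and put $M_if=\sup_t\mathbb E^i_t|f|$. By independence, $\mathbb E_t=\mathbb E^1_t\mathbb E^2_t$. Hence $\sup_t\mathbb E_t|f|\le M_1M_2f$. Apply Doob's inequality twice. ∎

For $0\le g\in L_\nu$ and $x=\sum a_uh_u\in X$, put
$$|x|_g^2=\int\mathbb S(x)^2g=\sum_ua_u^2\int_{\Delta_u}g .$$
This is a Hilbertian seminorm, and $|x|_g\lesssim\|g\|_\nu^{1/2}\|x\|_p$.

The following lemma combines Maurey's separation argument [M] with the iteration of Johnson and Jones [JJ] and Rubio de Francia [RF].

**Lemma 10.** *For every operator $T$ on $X$ there is a function $g$ such that*
$$g\ge1,\qquad\|g\|_\nu\le2,\qquad Mg\le p^2g, \tag{5}$$
*and $T$ is bounded with respect to $|\cdot|_g$.*

*Proof.* Let $\mathcal K=\{f\in L_\nu:f\ge0,\ \|f\|_\nu\le1\}$, a weakly compact convex set. Fix $f\in\mathcal K$. Take finitely many $x_i\in X$ and independent random signs $\theta_i$. By (F2) and the Khintchine–Kahane inequality in Hilbert space, applied pointwise,
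$$\sum_i|Tx_i|_f^2=\mathbb E\Big|T\sum_i\theta_ix_i\Big|_f^2\lesssim\|T\|^2\,\mathbb E\Big\|\mathbb S\Big(\sum_i\theta_ix_i\Big)\Big\|_p^2\lesssim\|T\|^2\Big\|\sum_i\mathbb S(x_i)^2\Big\|_{p/2}.$$
So there is $C=C(p,T)$ such that each function
$$f'\longmapsto\sum_i\big(C|x_i|_{f'}^2-|Tx_i|_f^2\big)$$
is non-negative at some point of $\mathcal K$. These functions are affine and weakly continuous, and they form a convex cone. By Ky Fan's minimax lemma, they are all non-negative at a single point $f'\in\mathcal K$. Thus
$$|Tx|_f^2\le C|x|_{f'}^2\qquad(x\in X).$$

Define $g_0=1$ and $g_{n+1}=\frac12\big(g_n'+(2/p)^2Mg_n\big)$. By Lemma 9, every $g_n$ lies in $\mathcal K$. Put $g=\sum_{n\ge0}2^{-n}g_n$. Then $g\ge1$, $\|g\|_\nu\le2$, and $\sum2^{-n}g_{n+1}\le2g$. Therefore
$$Mg\le\frac{p^2}2\sum2^{-n}g_{n+1}\le p^2g,\qquad|Tx|_g^2\le2C\sum2^{-n}|x|^2_{g_{n+1}}\le4C|x|_g^2 .\qquad∎$$

### 4.2. $(p,2)$-sums

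A *pair* is a Banach space $(Z,\|\cdot\|)$ together with a continuous Hilbertian norm $|\cdot|$. Subspaces of $L_p$ carry $|\cdot|=\|\cdot\|_2$ unless stated otherwise. For $v>0$, let $Z[v]$ be the same Banach space with Hilbertian norm $v|\cdot|$.

The *sum* $\Sigma_iZ_i$ of countably many pairs consists of the families $z=(z_i)$ for which
$$|z|=\Big(\sum|z_i|^2\Big)^{1/2},\qquad\|z\|=\max\Big\{\Big(\sum\|z_i\|^p\Big)^{1/p},\,|z|\Big\}$$
are finite. It is again a pair. Because $p\ge2$, an iterated sum $\Sigma_i\Sigma_jZ_{ij}$ coincides with $\Sigma_{i,j}Z_{ij}$, up to a factor $2^{1/p}$ in $\|\cdot\|$.

Write $Z\preceq Z'$ if there are linear maps $U:Z\to Z'$ and $V:Z'\to Z$, each bounded for both norms, with $VU=I$. This relation is transitive. If $Z_i\preceq Z_i'$ with uniform bounds, then $\Sigma Z_i\preceq\Sigma Z_i'$. By (F3),
$$X=\Sigma_{1\le\xi<\alpha}R_\xi^0,\quad\text{with both norms equivalent}. \tag{6}$$

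**Lemma 11.** *For a countable family of ordinals $\xi_i<\alpha$ and a bounded family of weights $v_i>0$, we have $\Sigma_iR_{\xi_i}[v_i]\preceq X$.*

*Proof.* Multiplying all weights by one constant gives equivalent norms, so assume $v_i\le1$. Choose $n=n_i\ge0$ with $2^{-\kappa(n+1)}<v_i\le2^{-\kappa n}$. Let $h\in F_{n+1}$ be a Haar function whose support has measure $2^{-n}$. Define maps between $R_{\xi_i}$ and $R^0_{\xi_i+n+1}$ by
$$Ux=2^{n/p}h\otimes x,\qquad Vy=2^{n(1-1/p)}\int h(a)\,y(a,\cdot)\,d\mathbb P(a).$$
Then $VU=I$, and both maps are $L_p$-contractions. Also $\|Ux\|_2=2^{-\kappa n}\|x\|_2$ and $\|Vy\|_2\le2^{\kappa n}\|y\|_2$. Hence $R_{\xi_i}[v_i]\preceq R^0_{\xi_i+n_i+1}$ uniformly in $i$.

Since $\alpha$ is a limit ordinal, there are distinct $\zeta_i<\alpha$ with $\zeta_i\ge\xi_i+n_i+1$. Inclusion and conditional expectation give $R^0_{\xi_i+n_i+1}\preceq R^0_{\zeta_i}$ with constant one. Sum over $i$ and use (6). ∎

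### 4.3. The weighted space

Fix $g$ satisfying (5), and let $X_g$ be the pair $(X,\|\cdot\|_p,|\cdot|_g)$. For $1\le\xi<\alpha$ and $k\ge0$, let $\mathcal U_{\xi,k}$ consist of the $u=(t,\sigma)$ such that $t$ lies in the component $\mathcal T_\xi$ and
$$2^k\le\frac1{\mathbb P(\Delta_u)}\int_{\Delta_u}g<2^{k+1}.$$
These sets partition the indices of the Haar basis of $X$. By (5),
$$g\ge2^k/p^2\quad\text{a.e. on }\Delta_u,\qquad u\in\mathcal U_{\xi,k}. \tag{7}$$
Let $X_{\xi,k}\subset R^0_\xi$ be the closed span of $\{h_u:u\in\mathcal U_{\xi,k}\}$. Zero spaces are omitted below.

**Lemma 12.** *$X_g=\Sigma_{\xi,k}X_{\xi,k}[2^{k/2}]$, with both norms equivalent.*

*Proof.* By density, it suffices to consider a finite Haar sum $x$. Write $x=\sum x_{\xi,k}$ with $x_{\xi,k}\in X_{\xi,k}$, and put $x_\xi=\sum_kx_{\xi,k}$. By definition,
$$\sum_{\xi,k}2^k\|x_{\xi,k}\|_2^2\le|x|_g^2\le2\sum_{\xi,k}2^k\|x_{\xi,k}\|_2^2,$$
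and $|x|_g\lesssim\|x\|_p$. Since $p\ge2$, we have $\sum\mathbb S(x_{\xi,k})^p\le\mathbb S(x)^p$. So $\sum\|x_{\xi,k}\|_p^p\lesssim\|x\|_p^p$.

In the other direction, (F3) and $g\ge1$ give $\|x\|_p\lesssim(\sum_\xi\|x_\xi\|_p^p)^{1/p}+|x|_g$. It remains to prove
$$\|x_\xi\|_p^p\lesssim\sum_k\|x_{\xi,k}\|_p^p. \tag{8}$$

Put $D_k=\{2^k/p^2\le g\le2^{k+2}\}$. Each point lies in at most $3+2\log_2p$ of these sets. For $u\in\mathcal U_{\xi,k}$, (7) and Markov's inequality give $\mathbb P(\Delta_u\cap D_k)\ge\mathbb P(\Delta_u)/2$. Consequently, for every $f\ge0$,
$$\int_{\Delta_u}f\le2\int_{\Delta_u\cap D_k}Mf .$$
Suppose also that $\|f\|_\nu\le1$. Hölder's inequality, Lemma 9 and the bounded overlap of the $D_k$ yield
$$\int\mathbb S(x_\xi)^2f\le2\int\sum_k\mathbb S(x_{\xi,k})^21_{D_k}\,Mf\lesssim\Big\|\sum_k\mathbb S(x_{\xi,k})^21_{D_k}\Big\|_{p/2}\lesssim\Big(\sum_k\|\mathbb S(x_{\xi,k})\|_p^p\Big)^{2/p}.$$
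Taking the supremum over $f$ and using (F2) proves (8). ∎

**Lemma 13.** *$\Sigma_{n\in\mathbb N}X_g\preceq X$.*

*Proof.* Fix $\xi$ and $k$, and regard $X_{\xi,k}$ as a space of functions on $\Omega_\xi$. They are supported in the open set $O=\bigcup_{u\in\mathcal U_{\xi,k}}\Delta_u$. By (7) and $\|g\|_\nu\le2$, we have $\mathbb P(O)\le(2p^22^{-k})^\nu$. Since $\kappa\nu=1/2$,
$$2^{k/2}\,\mathbb P(O)^\kappa\le\sqrt2\,p. \tag{9}$$

Write $O$ as a finite or countable disjoint union of cylinders $C_j$, each prescribing finitely many coordinates. Put $v_j=2^{k/2}\mathbb P(C_j)^\kappa$. By (9), $v_j\le\sqrt2\,p$. We claim that
$$X_{\xi,k}[2^{k/2}]\preceq\Sigma_jR_\xi[v_j], \tag{10}$$
with bounds depending only on $p$.

Let $\rho_jx$ be the function obtained from $x$ by substituting the values prescribed by $C_j$. A subset of a chain is a chain, so $\rho_j$ maps $R_\xi$ into itself. For $b\in\{2,p\}$ we have $\mathbb P(C_j)\|\rho_jx\|_b^b=\|1_{C_j}x\|_b^b$. For $x\in X_{\xi,k}$, define $Ux=(\mathbb P(C_j)^{1/p}\rho_jx)_j$. Then
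$$\sum_j\|(Ux)_j\|_p^p=\|x\|_p^p,\qquad\sum_jv_j^2\|(Ux)_j\|_2^2=2^k\|x\|_2^2\le2p^2\|x\|_p^2 .$$
The last inequality follows from Hölder's inequality and (9). So $U$ is bounded for both norms.

Let $\mathbb E^{(j)}$ integrate out the coordinates prescribed by $C_j$. For $y=(y_j)\in\Sigma_jR_\xi[v_j]$, put
$$z=\sum_j\mathbb P(C_j)^{-1/p}\,1_{C_j}\,\mathbb E^{(j)}y_j .$$
The summands have disjoint supports, and $\mathbb E^{(j)}y_j$ is independent of $C_j$. Hence
$$\|z\|_p^p\le\sum_j\|y_j\|_p^p,\qquad2^k\|z\|_2^2\le\sum_jv_j^2\|y_j\|_2^2 .$$
Let $\Pi$ be the orthogonal projection onto $X_{\xi,k}$. It is an $L_2$-contraction, and by (F1) and (F2) its $L_p$-norm is bounded in terms of $p$. So $Vy=\Pi z$ is bounded for both norms. Finally, $VUx=\Pi(1_Ox)=x$. This proves (10).

Lemma 12 and (10) show that $X_g\preceq\Sigma_iR_{\xi_i}[v_i]$ for a countable family with $\xi_i<\alpha$ and $v_i\le\sqrt2\,p$. A sum of countably many copies of the right side has the same form. Apply Lemma 11. ∎

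### 4.4. Proof of Theorem 4

First let $p>2$ and let $\alpha$ be a limit ordinal. Let $P$ be a projection of $X=R_\alpha^0$ onto $Z$. Choose $g$ for $P$ by Lemma 10, and let $Z_g$ be $Z$ with the two norms of $X_g$.

The projection $P$ is bounded for both norms. It therefore acts coordinatewise as a bounded projection of $\Sigma_{n}X_g$ onto $W=\Sigma_{n}Z_g$. By Lemma 13, $X\simeq W\oplus W'$ for some Banach space $W'$. Splitting off the first coordinate gives $W\simeq Z\oplus W$. As in Pełczyński's decomposition method,
$$X\oplus Z\simeq Z\oplus W\oplus W'\simeq W\oplus W'\simeq X .$$

For $1<p<2$, (F1) identifies the dual of the mean-zero space $X$ with the corresponding space for the conjugate exponent. If $Z$ is complemented in $X$, then $Z^*$ embeds complementably in $X^*$. Thus $X^*\oplus Z^*\simeq X^*$, and reflexivity gives $X\oplus Z\simeq X$. The case $p=2$ is trivial.

In particular, $X\oplus\mathbb R\simeq X$ and $X\oplus X\simeq X$. The space $R^p_{\alpha+n}$ is a direct sum of $2^n$ copies of $X\oplus\mathbb R$, so it is isomorphic to $X$ for every $n\ge0$. The theorem follows for all infinite countable ordinals. ∎

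## 5. Proof of Theorem 1

Let $R=R_\alpha^p$. It has the PFP by Corollary 3.

Suppose $R=Z_1\oplus Z_2$, and let $P$ be the projection onto $Z_1$ along $Z_2$. By the PFP, after possibly exchanging the summands, $I=APB$ for some operators $A,B$. Then $PB$ embeds $R$ into $Z_1$, and $PBA|_{Z_1}$ is a projection onto its image. Hence $Z_1\simeq R\oplus Z$, where $Z$ is complemented in $Z_1$ and therefore in $R$. Theorem 4 gives $Z_1\simeq R$.

The last assertion follows because, for $p\ne2$, uncountably many of the spaces $R_\alpha^p$ are pairwise non-isomorphic [BRS]. ∎

## References

[A] D. E. Alspach, *Tensor products and independent sums of $\mathcal L_p$-spaces, $1<p<\infty$*, Mem. Amer. Math. Soc. 138 (1999), no. 660.

[B] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966), 1494–1504.

[BRS] J. Bourgain, H. P. Rosenthal and G. Schechtman, *An ordinal $L^p$-index for Banach spaces, with application to complemented subspaces of $L^p$*, Ann. of Math. 114 (1981), 193–228.

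[DJ] D. Dosev and W. B. Johnson, *Commutators on $\ell_\infty$*, Bull. London Math. Soc. 42 (2010), 155–169.

[JJ] W. B. Johnson and L. Jones, *Every $L_p$ operator is an $L_2$ operator*, Proc. Amer. Math. Soc. 72 (1978), 309–312.

[JO] W. B. Johnson and E. Odell, *Subspaces and quotients of $\ell_p\oplus\ell_2$ and $X_p$*, Acta Math. 147 (1981), 117–147.

[KM1] K. Konstantos and P. Motakis, *Orthogonal factors of operators on the Rosenthal $X_{p,w}$ spaces and the Bourgain–Rosenthal–Schechtman $R_\omega^p$ space*, arXiv:2401.09583.

[KM2] K. Konstantos and P. Motakis, *Coordinate systems and distributional embeddings in Bourgain–Rosenthal–Schechtman spaces: a framework for operator reduction*, arXiv:2510.24487.

[KMS] K. Konstantos, P. Motakis and T. Speckhofer, *Bourgain–Rosenthal–Schechtman spaces in rearrangement-invariant and Hardy spaces*, arXiv:2610.13833.

[KS] K. Konstantos and T. Speckhofer, *Factorization in independent sums of Haar system Hardy spaces*, 2025.

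[L] R. Lechner, *Dimension dependence of factorization problems: Hardy spaces and $SL_n^\infty$*, Israel J. Math. 232 (2019).

[LMMS] R. Lechner, P. Motakis, P. F. X. Müller and Th. Schlumprecht, *The space $L_1(L_p)$ is primary for $1<p<\infty$*, Forum Math. Sigma 10 (2022).

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[M] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

[R] H. P. Rosenthal, *On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables*, Israel J. Math. 8 (1970), 273–303.

[RF] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984), 533–547.
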